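\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{running}{Example}

\newcommand\R{\mathbb{R}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\e}{e}

\begin{document}

\title{Mass-action systems with arbitrary dependency:\\ A characterization of unique existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
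\maketitle

\begin{abstract}
The dependency one theorem of Deshpande and M\"uller extends Feinberg's deficiency one theorem. It gives sufficient conditions for a unique positive equilibrium in every compatibility class. It requires that the system decomposes into subsystems of monomial dependency at most one, and that the monomial difference subspace equals the kinetic or stoichiometric subspace.

We remove these hypotheses and give conditions that are necessary and sufficient. Apart from a linear consistency condition, a class contains exactly one positive equilibrium for all parameters if and only if the Jacobian determinant does not change sign on the equilibria and a piecewise linear (tropical) system has exactly one solution at zero and at generic parameters. Equilibria are not assumed to be nondegenerate, which was required in the previous characterization for polynomial systems. We also give a sign rule for arbitrary dependency that contains the dependency one theorem. For endotactic networks, including all weakly reversible ones, the determinant condition alone decides between a unique equilibrium for all rate constants and at least three nondegenerate equilibria for some.
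\end{abstract}

\section{Introduction}

The positive equilibria of a reaction network with mass-action kinetics solve a polynomial system whose coefficients, the rate constants, are rarely known. It is therefore a basic problem to decide whether every compatibility class contains exactly one positive equilibrium, whatever the parameters.

The classical sufficient conditions are Feinberg's {\em deficiency one theorems}~\cite{Feinberg1987,Feinberg1995a}. Deshpande and M\"uller~\cite{DM1} extended them to a {\em dependency one theorem}, restated here as Theorem~\ref{thm:DM}. It assumes that (1) the equilibrium equations are decomposable, (2) each subsystem has monomial dependency at most one, (3) certain partial sums have a common sign, and (4) the monomial difference subspace $L$ equals the kinetic subspace $K$ or the stoichiometric subspace $S$. Its proof gives the conclusion not only for the given rate constants, but also after all reactions with a common source in a subnetwork are rescaled by an arbitrary positive factor. None of the four assumptions is necessary.

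For higher dependency, the closest result is due to the same authors~\cite{DM2}. They characterize when a parametrized polynomial system, without conservation laws, has a unique {\em nondegenerate} solution for all parameters. Their tool is Hadamard's global inversion theorem, which M\"uller, Hofbauer, and Regensburger~\cite{MHR} had applied to inhomogeneous systems, and which needs a nowhere vanishing Jacobian determinant. The determinant criterion of Conradi, Feliu, Mincheva, and Wiuf~\cite{CFMW}, for dissipative networks without boundary equilibria, also needs a strict sign to conclude uniqueness. Criteria for uniqueness alone are given in~\cite{Mueller2016,ChecaFeliu}. Tropical methods give lower bounds on the number of positive solutions~\cite{RoseTelek,FHHRST}, and Bihan~\cite{Bihan} computes the topological degree of a fewnomial map under a half-space condition.

In this work, we characterize unique existence for all parameters, with no assumption on dependency, decomposability, $L$, or nondegeneracy. The parameters may be the rescaling factors above, or all rate constants. By our main result, Theorem~\ref{thm:main}, a class contains exactly one positive equilibrium for all parameters if and only if
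\begin{enumerate}[(I)]
\item the coefficient matrix has a positive kernel vector, and its rank is the dimension of the class,
\item the Jacobian determinant does not change sign on the equilibria in the class, and
\item the class has exactly one tropical equilibrium at zero and at almost all tropical parameters.
\end{enumerate}
Conditions (I) and (III) are linear programming problems, and (II) is the nonnegativity of one polynomial on a polyhedron. Theorem~\ref{thm:poly} is the corresponding result for polynomial systems. It settles the unique existence problem of~\cite{DM2} without the nondegeneracy requirement.

For a first illustration, consider the network
\[
2X_1 \to (2+a)X_1+X_2, \qquad X_1+X_2 \to X_2 \to 0 \to X_1+aX_2 \qquad (a>1)
\]
from Example~\ref{exa:cubic}. It has a unique positive equilibrium for all rate constants exactly when $a\le3$. The partial sum condition of~\cite{DM1} fails for every $a$, and for $a=3$ the equilibrium can be degenerate, so that~\cite{DM2} does not apply either. The example also shows that (II) cannot be replaced by a condition on the exponents and the sign vectors of the coefficient kernel. Such conditions can only be sufficient. Theorem~\ref{thm:sign} gives one for arbitrary dependency, and it contains the dependency one theorem. For endotactic networks, (I) holds automatically and (II) implies (III), see Theorem~\ref{thm:endo}.

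Technically, we write the equilibria as the fibers of a map $F(z)=H^\trans\ln z$ on a polyhedron. This map stays within bounded distance of a piecewise linear map, which determines its properness and its degree. If the Jacobian determinant has zeros, a proper map of degree one could still collapse a continuum to a point, and weakly reversible systems can indeed have continua of equilibria in one class~\cite{BCY}. We exclude a collapse by a homological argument. The results depend on each other as follows.

\begin{center}
\begin{tabular}{rcl}
Proposition~\ref{pro:degree}, Lemma~\ref{lem:collapse} & $\to$ & Theorem~\ref{thm:log} (bijectivity of $F$) \\
Theorem~\ref{thm:log} & $\to$ & Theorems~\ref{thm:poly} and~\ref{thm:main} (characterizations) \\
Proposition~\ref{pro:degree} & $\to$ & Theorem~\ref{thm:sign} (sign rule) $\to$ Theorem~\ref{thm:DM} ($d_j\le1$) \\
Lemma~\ref{lem:collapse} & $\to$ & Theorem~\ref{thm:endo} (endotactic networks)
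\end{tabular}
\end{center}

\subsubsection*{Organization of the work}

Section~\ref{sec:previous} collects background on polynomial systems, and Section~\ref{sec:poly} characterizes unique existence for them. Section~\ref{sec:networks} sets up reaction networks, and Section~\ref{sec:main} contains the main result and the sign rule. We recover the dependency one theorem in Section~\ref{sec:depone}, treat endotactic networks in Section~\ref{sec:endo}, and give examples in Section~\ref{sec:examples}. Two lemmas are proved in the appendix.

\subsubsection*{Notation}

We write $\R_>$ for the positive reals, $\circ$ for the componentwise product, and $1$ for a vector of ones. The operations $\ln$, $\e^{(\cdot)}$, $\sign$, and $(\cdot)^{-1}$ act componentwise on vectors. For $B=(b^1,\ldots,b^m)$, the vector $x^B$ has entries $x^{b^i}$. The {\em superlevel sets} of a vector $u$ are the sets $\{u\ge\la\}=\{i \mid u_i\ge\la\}$. A function {\em does not change sign} if it is everywhere $\ge0$ or everywhere $\le0$.

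\section{Previous results on polynomial systems} \label{sec:previous}

We use the framework of M\"uller and Regensburger~\cite{MR}.

\begin{definition}
Consider $A\,(c\circ x^B)=0$ for $x\in\R^n_>$, with real matrices $A$ and $B$ having $m$ columns and with parameters $c\in\R^m_>$. Let the columns be split into $\ell\ge1$ {\em classes} such that $\ker A=\ker A_1\times\cdots\times\ker A_\ell$. (The choice $\ell=1$ is always allowed.)
\begin{enumerate}[(i)]
\item The {\em coefficient cone} is $C=\ker A\cap\R^m_>$. The {\em coefficient polytope} $P$ consists of the $y\in C$ whose entries sum to one in each class.
\item The {\em monomial difference subspace} $L$ is spanned by the differences of columns of $B$ within classes.
\item The {\em monomial dependency subspace} $D$ consists of the vectors in $\ker B$ whose entries sum to zero in each class. The {\em monomial dependency} is $d=\dim D=m-\ell-\dim L$.
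\item With a basis matrix $H\in\R^{m\times d}$ of $D$, let $Y_c=\{y\in P \mid H^\trans\ln y=H^\trans\ln c\}$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{MR}] \label{thm:MR}
The set of positive solutions of $A\,(c\circ x^B)=0$ is a disjoint union of sets $x\circ\e^{L^\perp}$, one for each element of $Y_c$.
\end{theorem}

\begin{theorem}[Birch~\cite{Birch}] \label{thm:birch}
For $x,x'\in\R^n_>$ and a subspace $L$, the sets $x\circ\e^{L^\perp}$ and $x'+L$ meet in exactly one point.
\end{theorem}

We also use the standard properties of the Brouwer degree~\cite{Lloyd}: additivity, homotopy invariance, and its value $\pm1$ for a homeomorphism. For a proper map $F$ from an open convex subset of $\R^d$ to $\R^d$, the degree does not depend on the target point and is denoted by $\deg F$. For smooth $F$, it is the sum of the signs of the Jacobian determinant over the preimage of a regular value.

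\section{Systems with arbitrary dependency} \label{sec:poly}

We first study logarithmic maps on polyhedra and then apply the result to the coefficient polytope.

\subsection{Logarithmic maps}

\begin{definition} \label{def:trop}
A {\em positive polyhedron} is a nonempty set $\Pi=(z'+U)\cap\R^p_>$, where $U$ is a subspace. Its {\em tropicalization} $\trop\Pi$ is the set of all $u\in\R^p$ such that
\begin{itemize}
\item for $\la>0$, the set $\{u\ge\la\}$ is the support of a nonnegative vector in $U$, and
\item for $\la\le0$, the set $\{u\ge\la\}$ is the support of a nonnegative vector in $z'+U$.
\end{itemize}
Two points of $\trop\Pi$ lie in the same {\em cell} if the extended vectors $(u,0)\in\R^{p+1}$ have the same family of superlevel sets.
\end{definition}

This is an affine version of the positive Bergman fan of Ardila, Klivans, and Williams~\cite{AKW}. There are finitely many cells. Each is a relatively open polyhedral cone whose relative boundary is a union of cells, so $\trop\Pi$ is a closed cone. By definition, $\trop(\Pi_1\times\Pi_2)=\trop\Pi_1\times\trop\Pi_2$.

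\begin{lemma} \label{lem:model}
Every cell has dimension at most $\dim\Pi$. There is a homeomorphism $\theta\colon\trop\Pi\to\Pi$ such that $\ln\theta(u)-u$ is bounded.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:model}.
\end{proof}

For a matrix $H\in\R^{p\times d}$ with $d\ge1$, we consider
\[
F\colon\Pi\to\R^d,\qquad F(z)=H^\trans\ln z .
\]
If $\dim\Pi=d$, we use affine coordinates on $\Pi$ and write $J$ for the Jacobian determinant of $F$. That is, $J(z)=\det(H^\trans\diag(z^{-1})\,G)$ for a basis matrix $G$ of $U$.

A {\em tropical solution} for $\gamma\in\R^d$ is a point $u\in\trop\Pi$ with $H^\trans u=\gamma$. We call $\gamma$ {\em generic} if it is not in the image of any cell on which $H^\trans$ has rank less than $d$. The nongeneric points form a finite union of closed polyhedral cones of dimension less than $d$.

\begin{proposition} \label{pro:degree}
Let $\dim\Pi=d$.
\begin{enumerate}[1.]
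\item $F$ is proper if and only if $u=0$ is the only tropical solution for $\gamma=0$.
\item If $F$ is proper and $J$ does not change sign, then every generic $\gamma$ has exactly $|\deg F|$ tropical solutions.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F_0(z)=H^\trans\theta^{-1}(z)$. By Lemma~\ref{lem:model}, $\kappa=\sup|F-F_0|$ is finite.

1. The map $F$ is proper if and only if $F_0$ is, that is, if and only if $H^\trans$ is proper on $\trop\Pi$. A linear map is proper on a closed cone exactly when its kernel meets the cone only in $0$.

2. Take a closed ball $\mathcal B$ around $\gamma$ that consists of generic points. Suppose that the image of a cell meets $\mathcal B$. Then the cell has dimension $d$ and is mapped homeomorphically onto an open cone. The boundary of this cone is nongeneric, so the cone contains $\mathcal B$. Hence, if $\gamma$ has $r$ tropical solutions, then $F_0^{-1}(\mathcal B)$ consists of $r$ disjoint compact sets, each mapped homeomorphically onto $\mathcal B$. Scaling $\gamma$ and $\mathcal B$ does not change $r$, so we may assume that the radius exceeds $\kappa$.

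Let $\Omega_1,\ldots,\Omega_r$ be the corresponding parts of the preimage of the open ball. They are open, their union contains $F^{-1}(\gamma)$, and $F_0(\partial\Omega_j)\subseteq\partial\mathcal B$. The linear homotopy from $F_0$ to $F$ thus avoids $\gamma$ on $\partial\Omega_j$, and
\[
\deg(F,\Omega_j,\gamma)=\deg(F_0,\Omega_j,\gamma)=\pm1 .
\]
Since $J$ does not change sign, these $r$ numbers are equal. Their sum is $\deg F$.
\end{proof}

The next lemma takes the place of Hadamard's theorem when $J$ has zeros.

\begin{lemma} \label{lem:collapse}
Let $\dim\Pi=d$. If $F$ is proper, $J$ does not change sign, and $|\deg F|=1$, then $F$ is bijective.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:collapse}.
\end{proof}

\begin{remark}
Church~\cite{Church} proved that a real analytic surjection of a closed manifold onto itself with connected fibers is a homeomorphism. This fails for maps between different manifolds~\cite{HsuTimourian}. Lemma~\ref{lem:collapse} is an analogue of Church's theorem for a noncompact domain, and we prove it in full. The use of the mod~2 fundamental class follows Borel's work on injective endomorphisms~\cite{Borel}.
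\end{remark}

\begin{theorem} \label{thm:log}
The map $F\colon\Pi\to\R^d$ is bijective if and only if $\dim\Pi=d$ and the following conditions hold:
\begin{enumerate}[(i)]
\item $J$ does not change sign.
\item There is exactly one tropical solution for $\gamma=0$.
\item There is exactly one tropical solution for almost all $\gamma$.
\end{enumerate}
The statement remains true if (iii) is required for a single generic $\gamma$ only.
\end{theorem}
\begin{proof}
Assume the conditions, with (iii) for one generic $\gamma$. By Proposition~\ref{pro:degree}, $F$ is proper and $|\deg F|=1$. By Lemma~\ref{lem:collapse}, it is bijective.

Conversely, let $F$ be bijective. Surjectivity and Sard's theorem give $\dim\Pi\ge d$. Injectivity and invariance of domain give $\dim\Pi\le d$ and show that $F$ is a homeomorphism. In particular, $F$ is proper and $|\deg F|=1$. If $J(z)\ne0$, then $F(z)$ is a regular value with the single preimage $z$, so $\sign J(z)=\deg F$. This is (i). Proposition~\ref{pro:degree} now gives (ii), and (iii) for every generic $\gamma$.
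\end{proof}

\subsection{The coefficient polytope}

Return to the setting of Section~\ref{sec:previous}, with $C\ne\emptyset$ and $d\ge1$. (For $d=0$, we have $Y_c=P$.)

\begin{definition}
For a nonempty proper face $\Phi$ of $\overline P$, let $Z(\Phi)$ be the set of coordinates that vanish on $\Phi$. The {\em lumped dependency vector} $\bar b_\Phi\in\R^d$ is the sum of the rows of $H$ with index in $Z(\Phi)$. A {\em flag} is a maximal chain of nonempty proper faces.
\end{definition}

\begin{theorem}[arbitrary $d$] \label{thm:poly}
We have $|Y_c|=1$ for all $c$ if and only if $\dim P=d$ and the following conditions hold:
\begin{enumerate}[(i)]
\item $\det(H^\trans\diag(y^{-1})\,G)$ does not change sign on $P$, where $G$ is a basis matrix of the subspace parallel to $P$.
\item For no flag does the convex hull of its vectors $\bar b_\Phi$ contain $0$.
\item Almost every point of $\R^d$ lies in the cone spanned by the vectors $\bar b_\Phi$ of exactly one flag.
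\end{enumerate}
\end{theorem}
\begin{proof}
The vector $H^\trans\ln c$ ranges over $\R^d$. Hence $|Y_c|=1$ for all $c$ means that $F$ is bijective on $\Pi=P$. The subspace parallel to $P$ contains no nonzero nonnegative vector. So $u\in\trop P$ means that $u\le0$ and that the sets $\{u\ge\la\}$, $\la\le0$, are supports of points of $\overline P$. Therefore $\trop P$ is the union, over all flags, of the simplicial cones spanned by the negatives of the indicator vectors of the sets $Z(\Phi)$. The matrix $H^\trans$ sends these generators to $-\bar b_\Phi$, and the conditions are those of Theorem~\ref{thm:log}.
\end{proof}

For $d=1$, the flags are the two endpoints of $\overline P$. Conditions (ii) and (iii) then say that the two lumped numbers have opposite signs, which is the condition $\bar b_1\bar b_\omega<0$ of~\cite{DM1}. The partial sum condition of~\cite{DM1} is sufficient for (i). For $d\ge2$, (iii) does not follow from (i) and (ii), see Example~\ref{exa:hexagon}. Properness of $F$ was characterized in a different form in~\cite{DM2}, and Proposition~\ref{pro:degree} is related to the Gale dual degree formula in~\cite{Bihan}.

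\section{Reaction networks} \label{sec:networks}

A reaction network is a finite nonempty set of reactions $b\to b+\nu$, with {\em source} $b\in\R^n$ and {\em reaction vector} $\nu\in\R^n\setminus\{0\}$. The reaction vectors span the stoichiometric subspace $S$. Given positive rate constants $k$, the mass-action vector field is the sum of the terms $k\,x^b\,\nu$ over all reactions.

Partition the reactions into $m$ groups such that all reactions in group $i$ have the same source $b^i$. Let $a^i$ be the sum of the vectors $k\,\nu$ over group $i$. With $A=(a^1,\ldots,a^m)$ and $B=(b^1,\ldots,b^m)$, we obtain the family
\[
\frac{\mathrm dx}{\mathrm dt}=f_c(x)=A\,(c\circ x^B),\qquad c\in\R^m_> .
\]
The given system is $c=1$, and $c_i$ rescales the rate constants in group $i$. Three partitions are of interest.
\begin{itemize}
\item Single reactions. The family comprises all rate constants. We may take $A=N$, the stoichiometric matrix, and $c=k$.
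\item One group per source. Then $A$ is the kinetic matrix $\Gamma_k$, and its image is the kinetic subspace $K$.
\item One group per source and independent subnetwork. Then $A$ is the combined kinetic matrix $\Gamma_k^*$ of~\cite{DM1}.
\end{itemize}
In all cases, $K\subseteq\im A\subseteq S$. Fix a subspace $U\supseteq\im A$ of dimension $s\ge1$, for instance $U=S$, or $U=K$ for the second partition. From now on, a {\em class} without further qualification is a compatibility class $Q=(x'+U)\cap\R^n_>$ with $x'\in\R^n_>$.

Let $M(y)=A\diag(y)B^\trans$. The Jacobian matrix of $f_c$ at $x$ is $M(y)\diag(x^{-1})$, where $y=c\circ x^B$. Its image lies in $U$. So the determinant of its restriction to $U$ is the sum of its principal minors of order $s$,
\begin{equation} \label{eq:Delta}
\Delta(y,x)=\sum_{|I|=s}M_I(y)\prod_{i\in I}x_i^{-1},
\end{equation}
where $M_I(y)$ is the principal minor of $M(y)$ with index set $I$. The point $x$ is an equilibrium if and only if $y\in C$, and it is {\em nondegenerate} if $\Delta(y,x)\ne0$. Every pair $(y,x)\in C\times Q$ arises in this way for exactly one $c$.

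\begin{definition}
Let $C\neq\emptyset$. A {\em tropical equilibrium} of the class $Q$ for $\gamma\in\R^m$ is a vector $\mu\in\trop Q$ with $\gamma+B^\trans\mu\in\trop C$.
\end{definition}

Here, $u\in\trop C$ means that every superlevel set of $u$ is the support of a nonnegative vector in $\ker A$. The set $\trop Q$ depends only on the supports that occur in Definition~\ref{def:trop}, so there are finitely many types of classes.

\begin{running}
For the network $X_1+X_2\to0$, $X_2\to X_1+2X_2$, the stoichiometric classes are given by $x_1-x_2=T$. We find $C=\{y\in\R^2_> \mid y_1=y_2\}$ and $\Delta=-y_1/x_1$. The condition $\gamma+B^\trans\mu\in\trop C$ reads $\mu_1=\gamma_2-\gamma_1$, and $\trop Q$ is given by
\[
\mu_2=\max(\mu_1,0) \ \ (T<0),\qquad \mu_1=\mu_2 \ \ (T=0),\qquad \mu_1=\max(\mu_2,0) \ \ (T>0).
\]
For $T\le0$, there is exactly one tropical equilibrium for every $\gamma$. For $T>0$ and $\gamma=0$, there is a whole ray.
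\end{running}

\section{Mass-action systems with arbitrary dependency} \label{sec:main}

\subsection{The characterization}

\begin{theorem}[arbitrary $d$, mass-action systems] \label{thm:main}
A class $Q$ contains exactly one equilibrium of $f_c$ for every $c\in\R^m_>$ if and only if the following conditions hold:
\begin{enumerate}[(I)]
\item $C\ne\emptyset$ and $\im A=U$.
\item $\Delta$ does not change sign on $C\times Q$.
\item $Q$ has exactly one tropical equilibrium for $\gamma=0$ and for almost all $\gamma\in\R^m$.
\end{enumerate}
Every class has this property if and only if (I) holds, (III) holds for every class, and
\begin{enumerate}
\item[(II$'$)] the principal minors $M_I$ of order $s$ are all nonnegative on $C$, or all nonpositive on $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly, $C\ne\emptyset$ is necessary, and we assume it. On the positive polyhedron $\Pi=C\times Q$, consider
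\begin{equation} \label{eq:F}
F\colon C\times Q\to\R^m,\qquad F(y,x)=\ln y-B^\trans\ln x .
\end{equation}
The fiber over $\ln c$ consists of the pairs $(c\circ x^B,x)$, where $x\in Q$ is an equilibrium of $f_c$. So the property in question is the bijectivity of $F$, and we apply Theorem~\ref{thm:log} with $H^\trans=(\mathrm{Id}_m,\,-B^\trans)$.

Since $\dim\Pi=m-\rank A+s$, we have $\dim\Pi=m$ if and only if $\im A=U$. The tropical solutions for $\gamma$ are the pairs $(u,\mu)\in\trop C\times\trop Q$ with $u-B^\trans\mu=\gamma$. They correspond to the tropical equilibria, so (III) is (ii) and (iii).

To compare (II) with (i), let $G$ and $R$ be basis matrices of $\ker A$ and $U=\im A$, and write $A=RA'$. Then $A'$ has full row rank $s$ and $\ker A'=\ker A$, so $\binom{G^\trans}{A'}$ is invertible. The Jacobian matrix of $F$ is $F'=\big(\diag(y^{-1})\,G,\,-B^\trans\diag(x^{-1})R\big)$, and
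\[
\begin{pmatrix}G^\trans\\A'\end{pmatrix}\diag(y)\,F'
=\begin{pmatrix}G^\trans G&*\\0&-A'\diag(y)B^\trans\diag(x^{-1})R\end{pmatrix}.
\]
Up to its sign, the lower right block represents the restriction of $M(y)\diag(x^{-1})$ to $U$ in the basis $R$. Hence, with a constant $\alpha\ne0$,
\begin{equation} \label{eq:JDelta}
J(y,x)=\alpha\,\Delta(y,x)/(y_1\cdots y_m).
\end{equation}
This proves the first statement.

By~\eqref{eq:Delta}, (II$'$) implies (II) for every class. Conversely, let every class have the property. For each $Q$, the map $F$ is surjective, so $\Delta$ does not vanish identically on $C\times Q$. The set of $x'\in\R^n_>$ for whose class $\Delta$ takes a positive value is open, and so is the set for a negative value. By (II), the two sets are disjoint, and they cover the connected set $\R^n_>$. Hence $\Delta$ does not change sign on $C\times\R^n_>$. Finally, set $x_i=\varepsilon$ for $i\in I$ and $x_i=1$ otherwise. Then $\varepsilon^s\Delta(y,x)\to M_I(y)$ as $\varepsilon\to0$, which gives (II$'$).
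\end{proof}

\begin{remark}
By Theorem~\ref{thm:log}, it suffices to check (III) for $\gamma=0$ and one generic $\gamma$. This amounts to finitely many linear programs. If $L=U$, then Theorems~\ref{thm:MR} and~\ref{thm:birch} show that every class contains exactly $|Y_c|$ equilibria. In that case, Theorem~\ref{thm:poly} expresses the criterion through $P$ and $D$ alone.
\end{remark}

\begin{running}[continued]
Conditions (I) and (II) hold, and (III) holds exactly for $T\le0$. Indeed, the only candidate for an equilibrium is $x_1=k_2/k_1$, $x_2=k_2/k_1-T$. Note that $L\ne S$ and that the answer depends on the class.
\end{running}

\subsection{A sign rule}

We now give a finite condition that implies (II). As a preparation, we record in which directions a class can be left.

\begin{lemma} \label{lem:escape}
Let $x^{(j)}\in Q$ with $\rho_j=|\ln x^{(j)}|\to\infty$ and $\rho_j^{-1}\ln x^{(j)}\to\mu$. Then $\mu\notin U^\perp$. In particular, $\trop Q\cap U^\perp=\{0\}$.
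\end{lemma}
\begin{proof}
We have $x^{(j)}_i\to\infty$ if $\mu_i>0$, and $x^{(j)}_i\to0$ if $\mu_i<0$. So for large $j$, every term of $\mu\cdot(x^{(j)}-x')$ with $\mu_i\ne0$ is positive. Since $\mu\neq0$ and $x^{(j)}-x'\in U$, we get $\mu\notin U^\perp$. For a unit vector $\mu\in\trop Q$, apply this to $x^{(j)}=\theta(j\mu)$.
\end{proof}

\begin{theorem}[sign rule] \label{thm:sign}
Assume (I) and the following condition:
\begin{enumerate}
\item[(S1)] For every $\mu\ne0$ with $\sign\mu\in\sign U$, there is $\la\in\R$ with
$\sign(B^\trans\mu-\la1)\notin\sign(\ker A)$.
\end{enumerate}
Then $\Delta$ has no zero on $C\times\R^n_>$. Moreover, a class $Q$ contains exactly one equilibrium for every $c$ if and only if
\begin{enumerate}
\item[(S2)] $B^\trans\mu\notin\trop C$ for every nonzero $\mu\in\trop Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\Delta(y,x)=0$, there is a nonzero $\xi\in U$ such that $\mu=\xi\circ x^{-1}$ satisfies $A\,(y\circ B^\trans\mu)=0$. Since $Ay=0$, we get $y\circ(B^\trans\mu-\la1)\in\ker A$ for all $\la$. This contradicts (S1).

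Condition (S2) is (III) for $\gamma=0$ and hence necessary. If it holds, then the map~\eqref{eq:F} is proper by Proposition~\ref{pro:degree} and a local diffeomorphism by~\eqref{eq:JDelta}. It is thus a connected covering of $\R^m$, and therefore bijective.
\end{proof}

\begin{remark}
Only the signs of $\mu$ and the order of the numbers $\mu\cdot b^i$ matter, so (S1) is a finite condition. By Stiemke's lemma, it asks for $\la\in\R$ and $w\in\R^n$ with
\begin{equation} \label{eq:dual}
(\mu\cdot b^i-\la)\,(w\cdot a^i)\ge0\quad\text{for all }i,\text{ with strict inequality for some }i.
\end{equation}
Fixing $\la=0$ gives the injectivity condition of~\cite{Mueller2016}. Sorting sources as above, at, or below a threshold goes back to Feinberg's deficiency one algorithm~\cite{Feinberg1995b}, see also~\cite{ChecaFeliu}. For systems supported on circuits, the corresponding partial sums appear in the optimal Descartes' rule of~\cite{BDF}.
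\end{remark}

\section{Dependency one mass-action systems} \label{sec:depone}

Let the network be decomposed into $\ell$ independent subnetworks, that is, $S=S_1\oplus\cdots\oplus S_\ell$, and let $A=\Gamma_k^*=(A_1,\ldots,A_\ell)$. Since $\im A_j\subseteq S_j$, we have $\ker A=\ker A_1\times\cdots\times\ker A_\ell$. Write $m_j$, $K_j=\im A_j$, $L_j$, $d_j$, and $P_j$ for the data of subsystem $j$.

Suppose that $d_j=\dim P_j=1$. Let $y^1,y^2$ be the endpoints of $\overline{P_j}$, let $q=(y^1-y^2)\circ(y^1+y^2)^{-1}$, and let $b$ span the dependency subspace of the subsystem. Let $I_1,\ldots,I_\omega$ be the level sets of $q$, ordered by decreasing value from $1$ to $-1$, and let $\bar b_i$ be the sum of the entries of $b$ over $I_i$.

\begin{theorem}[Deshpande and M\"uller~\cite{DM1}] \label{thm:DM}
Assume that $C\ne\emptyset$, that $d=d_1+\cdots+d_\ell$, and that $L=K$ or $L=S$. For every $j$, assume that $d_j\le1$ and $\dim K_j=\dim L_j$. If $d_j=1$, assume further that $\bar b_1\bar b_\omega<0$ and that the partial sums $\bar b_1+\cdots+\bar b_i$, $i<\omega$, are all $\ge0$ or all $\le0$. Then every kinetic class (if $L=K$) or stoichiometric class (if $L=S$) contains exactly one equilibrium.
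\end{theorem}

We show that these hypotheses imply those of Theorem~\ref{thm:sign}. As a by-product, the equilibrium is nondegenerate. The deficiency one theorems are in turn special cases of Theorem~\ref{thm:DM}, as shown in~\cite{DM1}.

\begin{proof}
The equation $d=\sum_j d_j$ means $\dim L=\sum_j\dim L_j$, so $\rank A=\sum_j\dim K_j=\dim L$. Since $K\subseteq\im A\subseteq S$, either of $L=K$ and $L=S$ gives $\im A=L$. Thus (I) holds with $U=L$. Note also that $\dim\ker A_j=m_j-\dim L_j=d_j+1$.

The vectors $\mu$ in (S1) are not in $L^\perp$, and by Lemma~\ref{lem:escape} neither are those in (S2). For $\mu\notin L^\perp$, there is $j$ such that $u=B_j^\trans\mu$ is not constant. Since $\ker A$ is a direct product, it suffices to show:
\begin{enumerate}[(a)]
\item $\sign(u-\la1)\notin\sign(\ker A_j)$ for some $\la$.
\item Some superlevel set of $u$ is not the support of a nonnegative vector in $\ker A_j$.
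\end{enumerate}

Case $d_j=0$: The kernel is spanned by a positive vector, and $\la=\max_i u_i$ gives (a) and (b).

Case $d_j=1$: The kernel consists of the vectors $(y^1+y^2)\circ(\alpha1+\beta q)$ with $\alpha,\beta\in\R$, and $b\cdot u=b\cdot1=0$.

Suppose that (a) fails. Taking $\la=u_i$, we find $\sign(u-u_i1)=\epsilon_i\sign(q-q_i1)$ with $\epsilon_i=\pm1$, for every $i$. If $u_i\ne u_{i'}$, then $\epsilon_i=\epsilon_{i'}$. As $u$ is not constant, all $\epsilon_i$ agree. So $u$ takes a single value $\bar u_i$ on $I_i$, and the sequence $\bar u_i$ is strictly monotone. Summation by parts gives
\[
0=b\cdot u=\sum_{i=1}^{\omega-1}(\bar b_1+\cdots+\bar b_i)\,(\bar u_i-\bar u_{i+1}).
\]
The terms have a common sign and the first is nonzero, a contradiction.

Suppose that (b) fails. The only nonempty proper supports are the complements of $I_1$ and $I_\omega$, and they are not nested. So $u$ takes two values, the smaller one exactly on $I_1$ or exactly on $I_\omega$. Then $b\cdot u$ is a nonzero multiple of $\bar b_1$ or $\bar b_\omega$, again a contradiction.
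\end{proof}

\section{Endotactic mass-action systems} \label{sec:endo}

A network is {\em endotactic} if the following holds for every $\mu\notin S^\perp$: among the reactions with $\mu\cdot\nu\ne0$, all those that maximize $\mu\cdot b$ have $\mu\cdot\nu<0$. Every weakly reversible network is endotactic~\cite{CNP}. In this section, $A=N$, $c=k$, and $U=S$.

\begin{theorem}[endotactic networks] \label{thm:endo}
Let $Q$ be a stoichiometric class of an endotactic network. Then $Q$ contains an equilibrium for every $k$, and exactly one of the following holds:
\begin{enumerate}[(a)]
\item $(-1)^s\Delta\ge0$ on $C\times Q$, and $Q$ contains exactly one equilibrium for every $k$.
\item $\Delta$ changes sign on $C\times Q$, and $Q$ contains at least three nondegenerate equilibria for a nonempty open set of $k$.
\end{enumerate}
In particular, every class contains exactly one equilibrium for every $k$ if and only if all principal minors of order $s$ of $-N\diag(y)B^\trans$ are nonnegative for all $y\in C$.
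\end{theorem}
\begin{proof}
Let $\pi$ be the orthogonal projection onto $S$, and let $g(x)=-\pi(\ln x-\ln x')$. We claim that the zeros in $Q$ of $(1-t)f_k+tg$ stay in a compact subset of $Q$, for $t\in[0,1]$ and $k$ in a compact set of positive vectors.

Otherwise, there are such zeros $x^{(j)}$, for parameters $t_j$ and $k^{(j)}$, with $\rho_j=|\ln x^{(j)}|\to\infty$ and $\rho_j^{-1}\ln x^{(j)}\to\mu$. By Lemma~\ref{lem:escape}, $\mu\notin S^\perp$. Only reactions with $\mu\cdot\nu\ne0$ contribute to $\mu\cdot f_{k^{(j)}}(x^{(j)})$. Since $(x^{(j)})^b=\exp(\rho_j(\mu\cdot b+o(1)))$, those that maximize $\mu\cdot b$ dominate, and the sum is negative for large $j$. Also $\mu\cdot g(x^{(j)})=-\rho_j(|\pi\mu|^2+o(1))$ is negative for large $j$. This contradiction proves the claim.

If $x\in Q$ and $g(x)=0$, then $(x-x')\cdot(\ln x-\ln x')=0$, so $x=x'$. The derivative of $g$ at $x'$ is negative definite on $S$. By homotopy invariance, $f_k\colon Q\to S$ has degree $(-1)^s$ at $0$. So there is an equilibrium, and $C\ne\emptyset$. The claim for $t=0$ shows that the map $F$ in~\eqref{eq:F} is proper.

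Let $\ln k$ be a regular value of $F$. By~\eqref{eq:JDelta}, the equilibria in $Q$ are nondegenerate, and
\begin{equation} \label{eq:index}
\sum_{(y,x)\in F^{-1}(\ln k)}\sign\big((-1)^s\Delta(y,x)\big)=1 .
\end{equation}
Hence $|\deg F|=1$. If $(-1)^s\Delta\ge0$, then Lemma~\ref{lem:collapse} gives (a). Otherwise, $F$ maps the set where $(-1)^s\Delta<0$ onto a nonempty open set. The regular values of a proper map are open and dense. For those in this set, the sum~\eqref{eq:index} has a negative term and hence at least two positive terms. This gives (b).

The last statement follows from~\eqref{eq:Delta}, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For weakly reversible networks, existence is a theorem of Boros~\cite{Boros}, and a bound obtained from limiting directions, like the claim above, appears in~\cite[Proposition~3.1]{PDZL}. The point of Theorem~\ref{thm:endo} is the dichotomy. Compared with~\cite{CFMW}, it needs no assumption on dissipativity or boundary equilibria, and it decides the case where $\Delta$ has zeros but no sign change. It also shows that two equilibria in one class, even if they are degenerate or lie on a continuum, force three nondegenerate ones for other rate constants. Conditions for nondegenerate multistationarity in general networks are given in~\cite{FHP}.
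\end{remark}

\section{Examples} \label{sec:examples}

\begin{example} \label{exa:cubic}
{\bf A degenerate unique equilibrium.}
The network from the introduction has
\[
N=\begin{pmatrix}a&-1&0&1\\1&0&-1&a\end{pmatrix},\qquad
B=\begin{pmatrix}2&1&0&0\\0&1&1&0\end{pmatrix},\qquad a>1,
\]
and a single class $Q=\R^2_>$.

(I) The cone $C$ is given by $y_2=ay_1+y_4$ and $y_3=y_1+ay_4$ with $y_1,y_4>0$.

(II) On $C$, we find $\det M(y)=ay_1^2+(3-a^2)\,y_1y_4+ay_4^2$. This does not change sign if and only if $a\le3$.

(III) The tropical equilibria solve $\gamma_2+\mu_1+\mu_2=\gamma_3+\mu_2=\max(\gamma_1+2\mu_1,\gamma_4)$. There is exactly one for every $\gamma$.

By Theorem~\ref{thm:main}, there is a unique equilibrium for all $k$ if and only if $a\le3$. For $a=3$ and $k=1$, the equations reduce to $(x_1-1)^3=0$, so the equilibrium is degenerate. The dependency vector, ordered by $q$, is $(1,-2,2,-1)$. Its partial sums are $1,-1,1$, so Theorem~\ref{thm:DM} never applies. Finally, neither $B$ nor the signs of the maximal minors of $N$ depend on $a>1$. So no criterion in terms of $B$ and $\sign(\ker N)$ is both necessary and sufficient.
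\end{example}

\begin{example} \label{exa:hexagon}
{\bf The generic tropical count is needed.}
Let $B=(e_1,-e_1,e_2,-e_2,e_3,-e_3)\in\R^{3\times6}$, and let $\ker A$ be defined by
\[
y_1+y_2=y_3+y_4=y_5+y_6,\qquad y_1+y_3+y_5=y_2+y_4+y_6 .
\]
With $\ell=1$, we have $d=2$, and $P$ is the hexagon of points $\frac16(1+t_1,1-t_1,1+t_2,1-t_2,1+t_3,1-t_3)$ with $|t_i|<1$ and $t_1+t_2+t_3=0$. For a suitable $H$, and in the coordinates $(t_1,t_2)$,
\[
F=\left(\ln\frac{1-t_1^2}{1-t_3^2},\ \ln\frac{1-t_2^2}{1-t_3^2}\right),\qquad
J=-\frac{2\,(t_1^2+t_2^2+t_3^2)}{(1-t_1^2)(1-t_2^2)(1-t_3^2)} .
\]
If $F$ stayed bounded along a sequence tending to the boundary, then all $|t_i|$ would tend to $1$, contradicting $t_1+t_2+t_3=0$. So $F$ is proper, and conditions (i) and (ii) of Theorem~\ref{thm:poly} hold. But $F(-t)=F(t)$, so $F$ is not injective. Accordingly, the cones in (iii) cover the plane twice.
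\end{example}

\begin{example}
{\bf Arbitrarily large deficiency and dependency.}
Let $b^1,\ldots,b^m$, with $m\ge5$, be the consecutive vertices of a convex polygon, and consider the cycle $b^1\to b^2\to\cdots\to b^m\to b^1$. It is weakly reversible, it does not split into independent subnetworks, and both its deficiency and its dependency are $m-3$.

We verify~\eqref{eq:dual} for $\mu\ne0$. Take a longest chord $[z,z']$ of the polygon orthogonal to $\mu$, and let $\la=\mu\cdot z$. By maximality, the polygon and its translate by $z'-z$ have disjoint interiors. A normal $w$ of a separating line gives a linear function that attains its two extreme values on the polygon at $z$ and $z'$. Choose the sign of $w$ such that, along the cycle, this function is nondecreasing on the boundary arc above the level $\la$ and nonincreasing on the arc below. Then $(\mu\cdot b^i-\la)(w\cdot a^i)\ge0$ for all $i$. At most two vertices lie at level $\la$, and at most two edges are orthogonal to $w$, so some inequality is strict.

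By Theorem~\ref{thm:sign}, $\Delta$ has no zero. By Theorem~\ref{thm:endo}, there is exactly one positive equilibrium for all rate constants.
\end{example}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:model}} \label{app:model}

\begin{proof}
Let $W=\{(z,z_0)\in\R^{p+1} \mid z\in z_0z'+U\}$, a subspace of dimension $\dim\Pi+1$. For every support $\sigma$ of a nonnegative vector in $W$, fix one such vector $v_\sigma$, with $v_\emptyset=0$. Let $\Sigma$ be the set of $\hat u\in\R^{p+1}$ all of whose superlevel sets are such supports. Then $u\in\trop\Pi$ if and only if $(u,0)\in\Sigma$.

For $\hat u\in\Sigma$ with distinct values $\la_1>\cdots>\la_r$ and superlevel sets $\sigma_j=\{\hat u\ge\la_j\}$, define
\[
\hat\theta(\hat u)=\int_{-\infty}^\infty\e^\la v_{\{\hat u\ge\la\}}\,\mathrm d\la=\sum_{j=1}^r\big(\e^{\la_j}-\e^{\la_{j+1}}\big)\,v_{\sigma_j},\qquad \e^{\la_{r+1}}:=0 .
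\]
The vectors $v_{\sigma_j}$ have strictly increasing nonempty supports, so they are linearly independent. Hence $r\le\dim\Pi+1$. A cell with $r$ distinct values has dimension $r-1$, which proves the first statement.

By dominated convergence, $\hat\theta$ is continuous. Let $\alpha$ and $\beta$ be the smallest and largest positive entries of the vectors $v_\sigma$. The $i$-th entry of the integrand is nonzero exactly for $\la\le\hat u_i$, so
\begin{equation} \label{eq:bound}
\alpha\e^{\hat u_i}\le\hat\theta(\hat u)_i\le\beta\e^{\hat u_i}.
\end{equation}

Every nonzero nonnegative $v\in W$ has a unique expression $v=\sum_{j=1}^r\tau_jv_{\sigma_j}$ with $\tau_j>0$ and $\emptyset\ne\sigma_1\subsetneq\cdots\subsetneq\sigma_r$. Indeed, $\sigma_r$ must be the support of $v$, and $\tau_r$ must be the largest number with $v-\tau_rv_{\sigma_r}\ge0$. The remainder has smaller support, and we conclude by induction. The coefficients determine the values through $\e^{\la_j}=\tau_j+\cdots+\tau_r$. Thus $\hat\theta$ is a bijection from $\Sigma$ onto $W\cap\R^{p+1}_>$.

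Moreover, $\hat\theta(\hat u+t1)=\e^t\hat\theta(\hat u)$. Define $\theta(u)$ by dividing the first $p$ entries of $\hat\theta(u,0)$ by the last one. This is a continuous bijection $\trop\Pi\to\Pi$, and $|\ln\theta(u)_i-u_i|\le\ln(\beta/\alpha)$ by~\eqref{eq:bound}. Since $\trop\Pi$ is closed, $\theta$ is proper and hence a homeomorphism.
\end{proof}

\section{Proof of Lemma~\ref{lem:collapse}} \label{app:collapse}

Besides basic real algebraic geometry~\cite{BCR}, we use four classical facts. All (co)homology has coefficients in $\mathbb Z/2$, and $H_c^*$ denotes \v Cech cohomology with compact supports.
\begin{enumerate}[(F1)]
\item Through a nonisolated point of a real analytic set passes a nonconstant analytic curve contained in the set (curve selection~\cite{Loj}).
\item A closed set $E\subseteq\R^d$ that is a countable union of compact sets of dimension less than $r$ has dimension less than $r$, and hence $H^r_c(E)=0$~\cite{HW}.
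\item For closed $E\subsetneq\R^d$ and $r<d$, we have $H^r_c(E)\cong\tilde H_{d-r-1}(\R^d\setminus E)$ (Alexander duality~\cite{Spanier}).
\item If the intersection $Z_0$ of a real algebraic set with an open set has dimension $r$, then $Z_0$ has a nonzero fundamental class mod~2, and hence $H^r_c(Z_0)\ne0$~\cite{BH}.
\end{enumerate}

\begin{proof}
Identify $\Pi$ with an open convex polyhedron in $\R^d$ such that $J\ge0$ and $\deg F=1$. The map $F$ is analytic, and its partial derivatives are rational functions whose denominators do not vanish on $\Pi$. Since the degree is nonzero, $F$ is surjective. By Sard's theorem, $J$ does not vanish identically, so $J>0$ on a dense open set. It remains to prove injectivity.

{\em Step 1: The fibers are connected.}
Otherwise, some compact fiber $F^{-1}(\gamma)$ is covered by two disjoint, relatively compact open subsets $\Omega_1,\Omega_2$ of $\Pi$, both of which meet it. Take an open ball $\mathcal B$ around $\gamma$ that misses $F(\partial\Omega_1)\cup F(\partial\Omega_2)$. The nonempty open set $\Omega_j\cap F^{-1}(\mathcal B)$ contains a point with $J>0$. So its image has an interior point and contains a regular value. As $J\ge0$, this gives $\deg(F,\Omega_j,\gamma)\ge1$ for $j=1,2$. Hence $\deg F\ge2$, a contradiction.

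{\em Step 2: The Zariski closure of the nontrivial fibers is collapsed.}
Let $X$ be the union of all fibers with more than one point, and assume $X\ne\emptyset$. By Step~1 and (F1), every point of $X$ lies on a nonconstant analytic curve inside its fiber. Let $Z\subseteq\R^d$ be the Zariski closure of $X$, and let $r=\dim Z$. Then $r\ge1$.

Let $V$ be an irreducible component of $Z$, and let the entries of the polynomial map $g$ generate the ideal of $V$. The set $X_V$ of points of $X$ that lie on no other component is Zariski dense in $V$. For $z\in X_V$, the curve through $z$ lies in $V$ near $z$. Its first nonvanishing derivative at $z$ is annihilated by both $g'(z)$ and $F'(z)$. Hence
\[
\rank\begin{pmatrix}g'(z)\\F'(z)\end{pmatrix}<d .
\]
After clearing denominators, this is a system of polynomial equations in $z$. It holds on $X_V$ and therefore on all of $V\cap\Pi$. At a nonsingular point of $V$, the tangent space is $\ker g'(z)$. So at every nonsingular point in $\Pi$, the restriction of $F$ to $V$ has rank less than $\dim V$.

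In particular, $V\ne\R^d$, and hence $r<d$. Moreover, the dense set $X_V\subseteq\Pi$ contains nonsingular points of $V$, so $Z_0=Z\cap\Pi$ has dimension exactly $r$.

{\em Step 3: The image $E=F(Z_0)$ satisfies $H^r_c(E)=0$.}
The set $E$ is closed, since $F$ is proper and $Z_0$ is closed in $\Pi$. As $F'$ is rational, $Z_0$ can be partitioned into finitely many semialgebraic manifolds on each of which $F$ has constant rank. A piece of dimension $r$ agrees, near one of its points, with the nonsingular part of an $r$-dimensional component of $Z$. By Step~2, the rank is therefore less than $r$ on every piece. By the constant rank theorem, $E$ is a countable union of compact subsets of manifolds of dimension less than $r$. Now apply (F2).

{\em Step 4: Contradiction.}
A point of $\Pi\setminus Z_0$ is not in $X$, so it is the only point of its fiber. Hence $F$ maps $\Pi\setminus Z_0$ bijectively onto $\R^d\setminus E$. By invariance of domain, this is a homeomorphism. Since $\Pi$ is homeomorphic to $\R^d$, (F3) gives
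\[
H^r_c(Z_0)\cong\tilde H_{d-r-1}(\Pi\setminus Z_0)\cong\tilde H_{d-r-1}(\R^d\setminus E)\cong H^r_c(E)=0 .
\]
This contradicts (F4). Therefore $X=\emptyset$, and $F$ is injective.
\end{proof}

\end{document}
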